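\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\newcommand{\bydef}{:=}
\newcommand{\veps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\frsl}{\mathfrak{sl}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Non-group gradings on all but finitely many split simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The root space decomposition of a classical split simple Lie algebra is shown
to have a coarsening that is not a group grading if and only if the type is
different from $A_1$, $A_2$, $A_3$, $B_2$, $B_3$, $B_4$, $C_3$, $D_4$ and
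$G_2$. In particular, non-group gradings exist on $\frsl_5$, and on every
complex simple Lie algebra of rank at least five. The earlier examples, due to
Elduque, are of type $D_n$ with $n\equiv 1\pmod{12}$.

In each of the four infinite series, any finitely generated abelian group, even
the trivial one, is the universal group of a non-group grading in every large
enough rank.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

The purpose of this paper is to prove that, with finitely many exceptions, every
finite-dimensional complex simple Lie algebra has a grading that comes from no
group, and to determine exactly when such a grading can be obtained by merging
root spaces.

\smallskip

Following Patera and Zassenhaus \cite{PZ}, a \emph{set grading} on a Lie algebra
$\cL$ is a decomposition $\Gamma:\cL=\bigoplus_{s\in S}\cL_s$ into nonzero
subspaces, its \emph{components}, such that each bracket $[\cL_s,\cL_t]$ lies in
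a single component. Two gradings on $\cL$ are \emph{equivalent} if some
automorphism carries the components of one onto those of the other. A
\emph{coarsening} of $\Gamma$ is a set grading whose components are sums of
components of $\Gamma$.

The \emph{universal group} $U(\Gamma)$ has a generator for each $s\in S$, and a
relation $st=u$ whenever $0\neq[\cL_s,\cL_t]\subseteq\cL_u$. The components can
be labeled by distinct elements of a group, compatibly with the bracket, exactly
when the natural map $S\to U(\Gamma)$ is injective. We then call $\Gamma$ a
\emph{group grading}, and otherwise a \emph{non-group grading}. Our general
reference is \cite[Chapter 1]{EKmon}.

\smallskip

Gradings that come from no semigroup were found by Elduque, first on a nilpotent
Lie algebra \cite{Eld06} and later on $\frsl_2\oplus\frsl_2$ \cite{Eld09}. For
simple Lie algebras, semigroup gradings are group gradings, by a result of
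Draper \cite[Proposition 1.12]{EKmon}, and \cite[Question 1.11]{EKmon} asked
whether there are any other set gradings over $\CC$. Elduque \cite{Eld21} showed
that there are. His examples live on the algebras of type $D_n$ with
$n\equiv1\pmod{12}$, $n>1$, in characteristic not two, so the smallest has
dimension $325$. They are built from Steiner systems and from Hesselink's pure
gradings \cite{Hes} (see \cite{DEK} for recent work on pure group gradings). We
know of no examples in the literature in any other type.

The main result here (Theorem \ref{th:main}) is the following:
\begin{quote}
\emph{The root space decomposition of a classical split simple Lie algebra has a
non-group coarsening if and only if the type is not one of}
\begin{equation}\label{eq:nine}
A_1,\ A_2,\ A_3,\ B_2,\ B_3,\ B_4,\ C_3,\ D_4,\ G_2.
\end{equation}
\end{quote}
Thus non-group gradings exist in types $A_n$ and $C_n$ for $n\geq4$, in types
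$B_n$ and $D_n$ for $n\geq 5$, and in types $E_6$, $E_7$, $E_8$ and $F_4$. The
smallest example has dimension $24$, and in the simply laced types the ground
field is arbitrary.

The ``only if'' part concerns coarsenings of the root space decomposition. Type
$A_1$ has no non-group gradings at all \cite{Eld09}, but we do not decide
whether the other eight types in \eqref{eq:nine} have non-group gradings of some
different kind.

\smallskip

The basic idea is taken from \cite{Eld21}: merge the components of a group
grading in pairs, so sparsely that different mergers barely interact, and let
the resulting relations collapse the universal group. We apply it to the root
space decomposition instead of a pure grading. Section \ref{se:coarsenings}
turns the problem into one about sums of two roots. Three or four such sums are
enough to give the examples in Section \ref{se:examples}, with no need for
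designs. Section \ref{se:nine} rules out the types in \eqref{eq:nine}.

Finally, Section \ref{se:universal} shows that in types $A_n$, $B_n$, $C_n$ and
$D_n$, for large $n$, the universal group can be prescribed at will, and that
the group gradings form a vanishing proportion of the coarsenings (Theorem
\ref{th:universal}). In \cite{Eld21} the universal group is always $(\ZZ/2)^2$.

\smallskip

In what follows, $\Phi$ is a reduced irreducible root system and $\FF$ is a
field. The characteristic of $\FF$ is assumed to be different from $2$ if $\Phi$
is $A_1$ or has two root lengths, and also different from $3$ if $\Phi$ is
$G_2$. The \emph{classical split simple Lie algebra} $\cL$ of type $\Phi$ is the
Chevalley algebra over $\FF$ modulo its center \cite{Ste}; the exceptional types
are included.

\section{Coarsenings of the root space decomposition}\label{se:coarsenings}

Let $(\cdot\vert\cdot)$ be the inner product on the real span of $\Phi$, and
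call $N(v)\bydef(v\vert v)$ the \emph{norm} of $v$. Write
\[
Q\bydef\ZZ\Phi,\qquad \Phi_0\bydef\Phi\cup\{0\},\qquad
\Sigma\bydef\Phi_0+\Phi_0=\Phi_0-\Phi_0 .
\]
We will often use that $\alpha+\beta\in\Phi_0$ for any roots with
$(\alpha\vert\beta)<0$.

A Chevalley basis gives the root space decomposition
$\cL=\bigoplus_{\alpha\in\Phi_0}\cL_\alpha$, a $Q$-grading in which
$\cH=\cL_0$ is a Cartan subalgebra. By the multiplication table of this basis
\cite[\S 25.2]{Hum} and our restrictions on the characteristic,
\[
[\cL_\alpha,\cL_\beta]\neq0\iff
\alpha+\beta\in\Phi_0\ \text{and}\ (\alpha,\beta)\neq(0,0).
\]
From now on, \emph{coarsening} means coarsening of this grading. The coarsenings
correspond to the equivalence relations $\sim$ on $\Phi_0$ such that
\begin{equation}\label{eq:compatible}
\alpha\sim\alpha',\quad \beta\sim\beta',\quad
\alpha+\beta,\,\alpha'+\beta'\in\Phi_0
\quad\Longrightarrow\quad \alpha+\beta\sim\alpha'+\beta'.
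\end{equation}
(A coarsening satisfies \eqref{eq:compatible} also for $\alpha=\beta=0$. This is
trivial if $\beta'=0$. Otherwise, comparing $[\cL_{\alpha'},\cL_{\beta'}]$ with
$[\cL_0,\cL_{\beta'}]$ gives $\alpha'+\beta'\sim\beta'\sim0$.) To a coarsening
$\Gamma$ we attach the set
\[
D(\Gamma)\bydef\{\alpha-\beta\mid\alpha\sim\beta\}\subseteq\Sigma .
\]

We need a standard consequence of irreducibility.

\begin{lemma}\label{le:gamma}
Given orthogonal roots $\alpha$ and $\beta$, there is a root $\gamma$ with
$(\gamma\vert\alpha)<0$ and $(\gamma\vert\beta)<0$.
\end{lemma}
\begin{proof}
Take a shortest chain of roots $\alpha=\gamma_0,\gamma_1,\dots,\gamma_k=\beta$
in which consecutive terms are not orthogonal. If $k\geq3$, then
$(\gamma_0\vert\gamma_2)=(\gamma_1\vert\gamma_3)=0$, so the reflection of
$\gamma_2$ along $\gamma_1$ is orthogonal to neither $\gamma_0$ nor $\gamma_3$,
and the chain can be shortened. Hence $k=2$. The signs of
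$(\gamma_1\vert\alpha)$ and $(\gamma_1\vert\beta)$ can be changed independently
by reflecting $\gamma_1$ along $\alpha$ and $\beta$.
\end{proof}

\begin{proposition}\label{pr:universal}
The universal group of a coarsening $\Gamma$ is $Q/\ZZ D(\Gamma)$, where the
component that contains $\cL_\alpha$ corresponds to the coset of $\alpha$.
\end{proposition}
\begin{proof}
Let $\iota:\Phi_0\to U(\Gamma)$ be the natural map. Whenever
$[\cL_\alpha,\cL_\beta]\neq 0$ we have
$\iota(\alpha)\iota(\beta)=\iota(\alpha+\beta)=\iota(\beta)\iota(\alpha)$. Thus
$\iota(0)$ is the neutral element, $\iota(-\alpha)=\iota(\alpha)^{-1}$, and the
images of nonorthogonal roots commute. If $\alpha,\beta$ are orthogonal and
$\gamma$ is as in Lemma \ref{le:gamma}, then $\iota(\beta)$ commutes with
$\iota(\gamma)$ and $\iota(\alpha+\gamma)$, hence with $\iota(\alpha)$. So
$U(\Gamma)$ is abelian.

By induction on the height, the homomorphism $Q\to U(\Gamma)$ that agrees with
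$\iota$ on the simple roots agrees with it on $\Phi_0$. Its kernel contains
$D(\Gamma)$. The assignment $\iota(\alpha)\mapsto\alpha+\ZZ D(\Gamma)$ respects
the defining relations of $U(\Gamma)$, and gives the inverse of the induced map
$Q/\ZZ D(\Gamma)\to U(\Gamma)$.
\end{proof}

Call a subset $D\subseteq\Sigma$ \emph{closed} if $0\in D$, $D=-D$ and
$(D+D)\cap\Sigma\subseteq D$.

\begin{proposition}\label{pr:closed}
If $D$ is closed, the rule $\alpha\sim\beta\iff\alpha-\beta\in D$ defines a
coarsening $\Gamma_D$ with $D(\Gamma_D)=D$. It is a group grading if and only if
$\ZZ D\cap\Sigma=D$.
\end{proposition}
\begin{proof}
If $\alpha\sim\beta\sim\gamma$, then $\alpha-\gamma$ lies in $(D+D)\cap\Sigma$.
So does $(\alpha+\beta)-(\alpha'+\beta')$ under the hypotheses of
\eqref{eq:compatible}. Hence $\sim$ defines a coarsening. The other assertions
follow from $\Sigma=\Phi_0-\Phi_0$ and Proposition \ref{pr:universal}.
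\end{proof}

The converse will be needed only for the types in \eqref{eq:nine}. The usual
models of these root systems \cite[\S 12.1]{Hum} show that all of them satisfy
the hypothesis of the next result.

\begin{proposition}\label{pr:converse}
Assume that $\Phi_0$ contains every element of $Q$ whose norm is at most that of
a long root. Then, for every coarsening $\Gamma$, the set $D=D(\Gamma)$ is
closed and $\Gamma=\Gamma_D$.
\end{proposition}
\begin{proof}
Fix $v\in D$ and put $X=\{\alpha\in\Phi_0\mid v-\alpha\in\Phi_0\}$. We first
show that
\begin{equation}\label{eq:translation}
\alpha\sim\alpha-v\quad\text{for all }\alpha\in X.
\end{equation}
This holds for some $\alpha\in X$, by the definition of $D$. Call
$\alpha,\beta\in X$ \emph{adjacent} if $\beta-\alpha\in\Phi_0$. In that case,
adding $\beta-\alpha$ to both sides of $\alpha\sim\alpha-v$ gives
$\beta\sim\beta-v$, by \eqref{eq:compatible}. So it is enough to prove that the
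graph $X$ is connected.

If $v\in\Phi_0$, then $0\in X$ is adjacent to every vertex. Otherwise
$X\subseteq\Phi$ and, writing $\alpha'=v-\alpha$, we have
$(\alpha\vert\alpha')\geq0$ for all $\alpha\in X$. For $\alpha,\beta\in X$ we
get $(\beta\vert\alpha+\alpha')=(\beta\vert\beta+\beta')>0$, so $\beta$ is
adjacent to $\alpha$ or to $\alpha'$. It remains to connect $\alpha$ with
$\alpha'$. They are adjacent if $(\alpha\vert\alpha')>0$. If they are
orthogonal, Lemma \ref{le:gamma} gives a root $\gamma$ with
$(\gamma\vert\alpha)<0<(\gamma\vert\alpha')$. Then $\alpha+\gamma$ lies in $X$
and is adjacent to both. This proves \eqref{eq:translation}, so
$\alpha\sim\beta$ if and only if $\alpha-\beta\in D$.

\smallskip

To see that $D$ is closed, take $u,v,w\in\Sigma$ with $u+v+w=0$. We must show
that if any two of them lie in $D$, so does the third. By symmetry we may assume
that $w$ has the least norm, that is,
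\[
2(u\vert v)\leq-\max\{N(u),N(v)\}.
\]
Write $u=\alpha+\alpha'$ and $v=\beta+\beta'$ with summands in $\Phi_0$, and
consider the $2\times2$ matrix of the products of $\alpha,\alpha'$ with
$\beta,\beta'$. There are two cases.
\begin{itemize}
\item One of its two diagonals is negative, say $(\alpha\vert\beta)<0$ and
$(\alpha'\vert\beta')<0$. Then $\gamma=-\alpha-\beta$ and
$\gamma'=-\alpha'-\beta'$ lie in $\Phi_0$, and $w=\gamma+\gamma'$. If
$u,v\in D$, then $\alpha\sim-\alpha'$ and $\beta\sim-\beta'$, so
$-\gamma\sim\gamma'$ and $w\in D$. The other two implications are proved in the
same way.
\item All its negative entries lie in one row or one column. Interchanging $u$
and $v$ and renaming if necessary, we have $(\alpha'\vert v)\geq0$. Then
$2(\alpha\vert v)\leq-N(v)$, so $N(\alpha+v)\leq N(\alpha)$ and
$\alpha+v\in\Phi_0$. Now $u,v,w$ are the three differences of the elements
$-\alpha'$, $\alpha$, $\alpha+v$ of $\Phi_0$, and the transitivity of $\sim$
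gives the result.\qedhere
\end{itemize}
\end{proof}

\section{Non-group gradings from three or four relations}\label{se:examples}

Call a set $R\subseteq\Sigma\setminus\Phi_0$ \emph{sparse} if $2u\notin\Sigma$
and $u\pm v\notin\Sigma$ for all $u\in R$ and $v\in R\setminus\{u\}$. Then
$\{0\}\cup R\cup(-R)$ is closed. Denote the corresponding coarsening by
$\Gamma(R)$.

\begin{lemma}\label{le:sparse}
Let $R$ be sparse. Then $\cH$ is a component of $\Gamma(R)$, the other
components have dimension at most two, and the universal group is $Q/\ZZ R$. If
$\ZZ R\cap\Sigma$ has a nonzero element outside $R\cup(-R)$, then $\Gamma(R)$ is
a non-group grading.
\end{lemma}
\begin{proof}
No root is equivalent to $0$, as $R\cap\Phi=\emptyset$. If $\alpha,\beta,\gamma$
were distinct equivalent roots, then $(\alpha-\beta)+(\beta-\gamma)$ would be a
nonzero element of $\Sigma$ and a sum of two elements of $R\cup(-R)$, against
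sparseness. The rest follows from Propositions \ref{pr:universal} and
\ref{pr:closed}.
\end{proof}

When the long roots have norm $2$, the product of two distinct roots is at most
$1$. With this normalization, therefore,
\begin{equation}\label{eq:norms}
v\in\Sigma\quad\Longrightarrow\quad N(v)\leq6\ \text{ or $v$ is twice a long root.}
\end{equation}
Below, the $\veps_i$ are orthonormal vectors and
$\lvert\sum_i x_i\veps_i\rvert_1\bydef\sum_i\lvert x_i\rvert$. In the usual
models of the root systems $A_n$, $B_n$, $C_n$, $D_n$, every $v\in\Sigma$
satisfies $\lvert v\rvert_1\leq4$.

\begin{example}\label{ex:A4}
Let $\Phi$ be of type $A_n$ ($n\geq4$), $B_n$ or $D_n$ ($n\geq5$), $E_6$, $E_7$
or $E_8$. Then $\Phi$ contains a copy $\{\veps_i-\veps_j\mid i\neq j\in\ZZ/5\}$
of $A_4$ made of long roots. The elements
\[
w_i\bydef2\veps_i-\veps_{i+1}-\veps_{i+2}\in\Sigma\qquad(i\in\ZZ/5)
\]
satisfy $N(w_i)=6$, $(w_i\vert w_{i+1})=-1$ and $(w_i\vert w_{i+2})=-2$. So the
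vectors $2w_i$ and $w_i\pm w_j$ ($i\neq j$) have norm at least $10$, except for
\[
w_i+w_{i+2}=2\veps_i-\veps_{i+1}+\veps_{i+2}-\veps_{i+3}-\veps_{i+4}.
\]
This vector has norm $8$. It is not twice a root, because its product with the
long root $\veps_i-\veps_{i+1}$ is odd. By \eqref{eq:norms}, the set
$R=\{w_1,w_2,w_3,w_4\}$ is sparse. Since $w_5=-(w_1+w_2+w_3+w_4)$ lies in
$\ZZ R\cap\Sigma$, the grading $\Gamma(R)$ is a non-group grading.

For $\frsl_5$ (modulo its center in characteristic $5$), the components of
$\Gamma(R)$ are, in terms of matrix units,
\begin{gather*}
\cH,\qquad \FF E_{15},\qquad\FF E_{51},\qquad\FF E_{25},\qquad\FF E_{52},\\
\FF E_{i,i+1}+\FF E_{i+2,i},\qquad \FF E_{i+1,i}+\FF E_{i,i+2}\qquad(i=1,2,3,4),
\end{gather*}
with indices modulo $5$. The map $\veps_i-\veps_{i+1}\mapsto t^i$ identifies $Q$
with $\ZZ[t]/(1+t+t^2+t^3+t^4)$ and $w_i$ with $t^i(2+t)$. Hence the universal
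group is $\ZZ/11$, whereas there are $13$ components.
\end{example}

\begin{example}\label{ex:C4}
Let $\Phi=\{\pm\veps_i\pm\veps_j,\ \pm2\veps_i\}$ be of type $C_n$, $n\geq4$.
Let $R\subseteq\Sigma$ consist of the vectors with coordinates
\[
(2,-1,-1,0),\quad(0,2,-1,-1),\quad(0,0,3,-1),\quad(-1,0,0,3)
\]
relative to $\veps_1,\dots,\veps_4$. For distinct $u,v\in R$ we have
$\lvert 2u\rvert_1=8$ and $\lvert u\pm v\rvert_1\geq6$, so $R$ is sparse. The
sum of the four vectors is $(1,1,1,1)\in\Sigma$, so $\Gamma(R)$ is a non-group
grading.
\end{example}

\begin{example}\label{ex:F4}
Let $\Phi=\{\pm\veps_i\pm\veps_j,\ \pm\veps_i,\
\frac12(\pm1,\pm1,\pm1,\pm1)\}$ be of type $F_4$, and let $R$ consist of
\begin{align*}
(2,1,0,0)&=(\veps_1+\veps_2)+\veps_1,\\
\tfrac12(-3,3,1,1)&=(\veps_2-\veps_1)+\tfrac12(-1,1,1,1),\\
\tfrac12(-1,-1,-3,-3)&=(-\veps_3-\veps_4)+\tfrac12(-1,-1,-1,-1).
\end{align*}
These vectors have norm $5$ and pairwise products $-\frac32$. Their pairwise
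sums, their differences and their doubles have norms $7$, $13$ and $20$,
respectively, so $R$ is sparse by \eqref{eq:norms}. The sum of the three vectors
is $(0,2,-1,-1)\in\Sigma$, and again $\Gamma(R)$ is a non-group grading.
\end{example}

The three examples cover all the types outside \eqref{eq:nine}. Together with
Lemma \ref{le:sparse}, they prove:

\begin{theorem}\label{th:existence}
If the type of $\cL$ is not listed in \eqref{eq:nine}, then its root space
decomposition has a coarsening that is a non-group grading. The Cartan
subalgebra is one of its components, and the others have dimension at most two.
\end{theorem}

\section{The nine remaining types}\label{se:nine}

Call a nonempty set $F\subseteq\Sigma\setminus\{0\}$ a \emph{circuit} if
$u+v\notin\Sigma$ for all distinct $u,v\in F$, and
$\sum_{v\in F}\lambda_vv=0$ for some real \emph{weights} $\lambda_v>0$. Each
member of a circuit has negative product with some other member.

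\begin{lemma}\label{le:circuit}
If a closed set $D$ satisfies $\ZZ D\cap\Sigma\neq D$, then there is a circuit
with at most $n+1$ members, where $n$ is the rank of $\Phi$.
\end{lemma}
\begin{proof}
Choose $v=v_1+\cdots+v_k\in\Sigma\setminus D$, with all $v_i\in D$, so that $k$
is as small as possible, and put $v_0=-v$. No $v_i$ is zero. If
$v_i+v_j\in\Sigma$ with $1\leq i<j$, then $v_i+v_j\in D$, and $k$ is not
minimal. If $v_0+v_i\in\Sigma$ with $i\geq1$, then $v-v_i\in D$ by the
minimality of $k$, and hence $v=(v-v_i)+v_i\in D$, a contradiction. So
$\{v_0,\dots,v_k\}$ is a circuit. By Carath\'eodory's theorem, $0$ is a convex
combination of at most $n+1$ of its members, and those with nonzero coefficient
form a circuit.
\end{proof}

\begin{lemma}\label{le:G2C3}
There are no circuits with at most three members in type $G_2$, and there are no
circuits in type $C_3$.
\end{lemma}
\begin{proof}
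In type $G_2$, let the short roots have norm $1$. The nonzero elements of $Q$ of
norm at most $12$ have norms $1,3,4,7,9,12$, with one orbit of the Weyl group
for each norm, and all these norms occur in $\Sigma$. Thus
$\Sigma=\{v\in Q\mid N(v)\leq12\}$. In a circuit with at most three members, two
of them make an angle of at least $120^\circ$. Their sum is no longer than the
longer of the two, so it lies in $\Sigma$, a contradiction.

In type $C_3$ we have
$\Sigma=\{v\in\ZZ^3\mid\lvert v\rvert_1\in\{0,2,4\}\}$. Let $F$ be a circuit.
For each $u\in F$ there is a $v\in F$ with opposite sign in some coordinate.
Then $6\leq\lvert u+v\rvert_1\leq\lvert u\rvert_1+\lvert v\rvert_1-2$, so
$\lvert u\rvert_1=4$. For the same reason, no coordinate is $\geq2$ on one
member and $\leq-2$ on another. After changing the signs of some $\veps_i$, all
the entries of all the members are $\geq-1$. Each member then has an entry
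$\geq2$, so the sum of its entries is nonnegative, and it is zero only for the
permutations of $(2,-1,-1)$. Hence $F$ consists of such permutations. But the
sum of two distinct ones lies in $\Sigma$.
\end{proof}

Type $B_4$ takes more work, and it will account for all the other cases.

\begin{proposition}\label{pr:B4}
There are no circuits with at most five members in type $B_4$.
\end{proposition}
\begin{proof}
Here $\Sigma=\{v\in\ZZ^4\mid N(v)\leq8,\ N(v)\neq7\}$. Up to order and signs,
the vectors of norms $3$, $5$, $6$ and $8$ are $(1,1,1,0)$, $(2,1,0,0)$,
$(2,1,1,0)$ and $(2,2,0,0)$.

Let $F$ be a circuit with $\lvert F\rvert\leq5$. For distinct $u,v\in F$, the
number $N(u+v)$ is at least $7$ if it is odd, and at least $10$ if it is even.
Also, the vectors of norm $8$ lie in $2\ZZ^4$. It follows that a member of norm
$1$ or $2$ would have nonnegative product with all the members, so these norms
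do not occur. For the other norms we get the following lower bounds on
$(u\vert v)$:
\begin{equation}\label{eq:table}
\begin{array}{c|rrrrr}
 &3&4&5&6&8\\ \hline
3&2&0&1&-1&-2\\
4&0&1&-1&0&0\\
5&1&-1&0&-2&-2\\
6&-1&0&-2&-1&-2\\
8&-2&0&-2&-2&0
\end{array}
\end{equation}
We will also use the following fact:
\begin{itemize}
\item[$(*)$] Three members $w,w',z$ of norms $6,6,8$ cannot have all their
pairwise products negative.
\end{itemize}
Otherwise, by \eqref{eq:table}, $w-w'$ would have norm $14$ and be orthogonal to
$z$. Taking $z=(2,2,0,0)$, we would get an integer solution of
$2x_1^2+x_3^2+x_4^2=14$, and there is none.

Let $n_j$ be the number of members of norm $j$, and $s_j$ the sum of their
weights. Put
\[
m=n_6+n_8,\quad a=s_3+s_5,\quad b=s_6+s_8,\quad
y=\sum_{N(v)\geq6}\lambda_vv=-\sum_{N(v)\leq5}\lambda_vv .
\]
Compute $N(y)$ by multiplying the two expressions for $y$, by squaring the
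first, and by squaring the second. Using \eqref{eq:table} and
$\sum_{N(v)=j}\lambda_v^2\geq s_j^2/n_j$, we obtain
\begin{align}
N(y)&\leq s_3(s_6+2s_8)+s_5(2s_6+2s_8)\leq2ab,\label{eq:upper}\\
N(y)&\geq\Bigl(\frac7{n_6}-1\Bigr)s_6^2-4s_6s_8+\frac8{n_8}s_8^2,
\label{eq:long}\\
N(y)&\geq\Bigl(2+\frac1{n_3}\Bigr)s_3^2+2s_3s_5
+\Bigl(\frac5{n_5}-\frac{n_4}4\Bigr)s_5^2.\label{eq:short}
\end{align}
Terms containing $s_j$ are omitted when $n_j=0$. In \eqref{eq:short} we have
also used $4s_4^2/n_4-2s_4s_5\geq-n_4s_5^2/4$.

\smallskip

\emph{Step 1: $a>0$, $m\geq3$ and $n_4=0$.} Suppose that $m\geq1$. Adding $2b^2$
to \eqref{eq:long} and applying the Cauchy--Schwarz inequality gives
\[
N(y)\geq\Bigl(\frac1\rho-2\Bigr)b^2,\qquad
\rho=\frac{n_6}{n_6+7}+\frac{n_8}{2n_8+8}.
\]
For $m=1,\dots,5$, the largest values of $\rho$ are
$\frac18,\frac9{40},\frac{29}{90},\frac25,\frac7{15}$. Hence
$N(y)\geq c_mb^2$, with $c_1=6$, $c_2=\frac{22}9$, $c_3=1$ and $c_4,c_5>0$.

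By \eqref{eq:table}, $n_4>0$ implies $n_5>0$. So $a=0$ would give $b>0$ and
$y=0$, which we have just excluded. Thus $a>0$.

As $n_4+n_5\leq5$, we have $\frac5{n_5}-\frac{n_4}4\geq\frac5{n_4+n_5}$ when
$n_5>0$. So \eqref{eq:short} gives $N(y)\geq a^2>0$, and $m\geq1$. If $m=1$,
then $N(y)^2\geq6a^2b^2$, against \eqref{eq:upper}. If $m=2$, then
$n_3+n_4+n_5\leq3$, and \eqref{eq:short} gives $N(y)\geq\frac53a^2$. Indeed,
this is clear for $n_3=0$, and otherwise
\[
N(y)\geq\tfrac73s_3^2+2s_3s_5+\tfrac52s_5^2
=\tfrac53a^2+\tfrac23(s_3-s_5)^2+\tfrac16s_5^2 .
\]
As $\frac53\cdot\frac{22}9>4$, this contradicts \eqref{eq:upper} too. Hence
$m\geq3$. Finally, $n_4>0$ would force $n_4=n_5=1$, $n_3=0$ and $m=3$, so
$N(y)^2\geq\frac{19}4a^2b^2$, again a contradiction.

\smallskip

\emph{Step 2: $n_3>0$.} Suppose that only the norms $5$, $6$, $8$ occur. Call
$e\in\{\pm\veps_i\}$ a \emph{head} of $v$ if $(v\vert e)=2$. A member of norm
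$5$ or $6$ has exactly one head, and by \eqref{eq:table} two such members cannot
have opposite heads.

Let $2e+2e'$ be a member of norm $8$. Suppose that $-e$ is a head of $u\in F$
and $-e'$ is a head of $u'\in F$. Then \eqref{eq:table} gives $(u\vert e')\geq1$
and $(u'\vert e)\geq1$, so $(u\vert u')\leq-2-2+1$, which is impossible. Hence
each member of norm $8$ has a head whose opposite is not a head of any member.

We can therefore choose a head of each member, with no two chosen heads
opposite. After changing signs, every member has an entry equal to $+2$. The sum
of the entries is then nonnegative on $F$, and positive on the members of norm
$5$. Since $s_5=a>0$, this contradicts $\sum\lambda_vv=0$.

\smallskip

By Steps 1 and 2, $(n_3,n_5)$ is $(1,1)$, $(2,0)$ or $(1,0)$.

\smallskip

\emph{Step 3: the cases $(1,1)$ and $(2,0)$.} Here $m=3$. Write $s=s_6$ and
$t=2s_8$, so that $N(y)\leq s_3(s+t)+s_5(2s+t)$ by \eqref{eq:upper}. In the case
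$(1,1)$ we have $N(y)\geq3s_3^2+2s_3s_5+5s_5^2$, and the Cauchy--Schwarz
inequality for this positive definite form gives
\[
14N(y)\leq5(s+t)^2-2(s+t)(2s+t)+3(2s+t)^2=13s^2+16st+6t^2 .
\]
In the case $(2,0)$ we have $N(y)\geq\frac52s_3^2$, so
$N(y)\leq\frac25(s+t)^2$, and the same bound follows. Combining it with
\eqref{eq:long}, we get
\[
\Bigl(\frac{98}{n_6}-27\Bigr)s^2-44st+\Bigl(\frac{28}{n_8}-6\Bigr)t^2\leq0 .
\]
For $n_6=0,1,2,3$, the left-hand side is, respectively,
\[
\tfrac{10}3t^2,\qquad 71s^2-44st+8t^2,\qquad 22(s-t)^2,\qquad\tfrac{17}3s^2 .
\]
Only the third can fail to be positive. So $n_6=2$, $n_8=1$, and equality holds
in \eqref{eq:long}. Then the products of these three members attain the bounds
in \eqref{eq:table}, against $(*)$.

\smallskip

\emph{Step 4: the case $(1,0)$.} We may assume that the member of norm $3$ is
$u=(1,1,1,0)$. Replace each member of norm $8$ by its half, which is a long
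root, and double its weight. Then rescale the weights so that their sum is $1$.
The integers $g(v,v')\bydef(v\vert v')+1$ are now nonnegative, and they are at
least $1$ if both vectors are roots. For each of our vectors $v$ we have
\begin{equation}\label{eq:rows}
\sum_{v'}g(v,v')\lambda_{v'}=1 .
\end{equation}
Hence $\lambda_u\leq\frac14$, and each vector of norm $6$ has weight at most
$\frac17$. Adding \eqref{eq:rows} over the roots shows that their total weight
is at most $\frac{n_8}{n_8+2}$. Therefore
$\frac14+\frac{n_6}7+\frac{n_8}{n_8+2}\geq1$. As $m\leq4$, this leaves only
$(n_6,n_8)=(3,1)$ and $(2,2)$.

Let $w,w'$ denote distinct vectors of norm $6$, and $\alpha,\beta$ distinct
roots, among our vectors. We claim that, for a suitable choice of names, one of
the conditions in the following table holds.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
(n_6,n_8)&\text{condition}&\text{vectors}&\text{multipliers}
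&\text{their weight}&\text{the rest}\\ \hline
(3,1)&(w\vert w')\geq0&w,w'&1,1&\frac14&\frac14+\frac17+\frac13\\
(3,1)&(w\vert\alpha)\geq0&w,\alpha&1,3&\frac25&\frac14+\frac27\\
(2,2)&(\alpha\vert\beta)\geq1&\alpha,\beta&1,1&\frac25&\frac14+\frac27\\
(2,2)&(u\vert\alpha)\geq0&u,\alpha,\beta&6,5,8&\frac{19}{29}&\frac27\\
(2,2)&(w\vert\alpha)\geq0&w,\alpha,\beta&6,11,14&\frac{31}{53}&\frac14+\frac17\\
(2,2)&(u\vert w)\geq0&u,w&2,1&\frac13&\frac17+\frac12
\end{array}
\]
For $(3,1)$ the claim is $(*)$. For $(2,2)$, suppose that the first three of its
conditions always fail. Then $\alpha$ and $\beta$ are orthogonal and have
product $-1$ with $u$, so they are $-\veps_i\pm\veps_4$ for some $i\leq3$. From
$(w\vert\alpha)=(w\vert\beta)=-1$ we get $(w\vert\veps_4)=0$. So $(u\vert w)$ is
even, hence nonnegative, and the claim is proved.

In each line, add the equations \eqref{eq:rows} for the listed vectors, with the
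listed multipliers. This bounds their total weight by the fifth column. The
bounds found above for the remaining weights give the sixth column. In every
line these two columns add up to less than $1$, a final contradiction.
\end{proof}

The root systems $A_1$, $A_2$, $A_3$, $B_2$, $B_3$ and $D_4$, in their usual
coordinates, are contained in $B_4$. For each of them, the set $\Sigma$ is the
intersection of its root lattice with the set $\Sigma$ of $B_4$, as the list of
the vectors of norm at most $8$ in $\ZZ^4$ shows. A circuit for any of them is
thus a circuit for $B_4$.

By Lemmas \ref{le:circuit} and \ref{le:G2C3} and Proposition \ref{pr:B4}, every
closed set $D$ satisfies $\ZZ D\cap\Sigma=D$ in all the types \eqref{eq:nine}.
By Propositions \ref{pr:converse} and \ref{pr:closed}, every coarsening is then
a group grading. With Theorem \ref{th:existence}, this gives the main result.

\begin{theorem}\label{th:main}
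The root space decomposition of the classical split simple Lie algebra $\cL$ has
a coarsening that is a non-group grading if and only if the type of $\cL$ is not
$A_1$, $A_2$, $A_3$, $B_2$, $B_3$, $B_4$, $C_3$, $D_4$ or $G_2$.
\end{theorem}

\section{Non-group gradings with prescribed universal group}\label{se:universal}

In larger rank, a sparse set can generate the whole root lattice.

\begin{lemma}\label{le:trivial}
Let $M\geq11$, take indices modulo $M$, and let $R_M\subseteq\ZZ^M$ consist of
the vectors $w_i=2\veps_i-\veps_{i+1}-\veps_{i+2}$ \textup($i\in\ZZ/M$\textup)
together with
\[
p=\veps_0+\veps_2-\veps_5-\veps_7,\qquad q=\veps_1+\veps_3-\veps_6-\veps_9 .
\]
Then $\lvert u\pm v\rvert_1\geq6$ for all distinct $u,v\in R_M$, and $R_M$
generates the lattice of the vectors whose entries add up to zero.
\end{lemma}
\begin{proof}
Up to order, the pairs whose supports meet are $(w_i,w_{i+1})$,
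$(w_i,w_{i+2})$, and some of the pairs $(w_i,p)$ and $(w_i,q)$. In each case one
of the two entries at a common index is $\pm1$. There are at most two common
indices and, if there are two, the signs agree at one and differ at the other.
So $\lvert u\pm v\rvert_1\geq8-2$.

The lattice in question is generated by the vectors $d_i=\veps_i-\veps_{i+1}$,
and $w_i=2d_i+d_{i+1}$. Modulo the $w_i$ we get $d_i\equiv(-2)^id_0$ for
$0\leq i<M$, and hence $p\equiv55d_0$ and $q\equiv146d_0$. The numbers $55$ and
$146$ are coprime.
\end{proof}

By Lemma \ref{le:sparse}, in type $A_n$, $n\geq10$, the grading
$\Gamma(R_{n+1})$ has trivial universal group. Several copies of these sets give
all the other groups. The count below uses families of four-element sets that
meet in at most one point, which are a partial version of the Steiner systems in
\cite{Eld21}.

\begin{theorem}\label{th:universal}
Let $G$ be a finitely generated abelian group, and let $\cL$ be of type $A_n$,
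$B_n$, $C_n$ or $D_n$. If $n$ is large enough in terms of $G$, then:
\begin{enumerate}
\item At least $n^{n^2/2000}$ coarsenings are non-group gradings with universal
group $G$, with $\cH$ as a component, and with all other components of dimension
at most two. In characteristic $0$ they can be chosen pairwise inequivalent.
\item At most $(2n^2+1)^{6n}$ coarsenings are group gradings.
\end{enumerate}
\end{theorem}
\begin{proof}
Use the usual model of $\Phi$ in $\ZZ^d$, where $d=n+1$ in type $A_n$ and $d=n$
otherwise. Write $G=\ZZ^r\oplus T$ with $T$ finite, and let $Y$ be the union of
$T$ and a basis of $\ZZ^r$. Split $\{1,\dots,d\}$ into sets $I_a$, $a\in Y$, of
sizes $M_a\geq11$. For $a\neq0$, let $M_a$ be a large constant depending only on
$G$, and let $I_0$ contain all the remaining indices.

Identify $I_a$ with $\ZZ/M_a$ and place a copy of $R_{M_a}$ on it. Call an index
in $I_a$ \emph{spare} if it corresponds to a multiple of $3$ between $12$ and
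$M_a-1$. The support of each vector placed so far contains at most one spare
index. Now add the following vectors, all written with spare indices, no index
being used twice:
\begin{itemize}
\item for each $(a,b)\in T\times T$, a vector
$\veps_i+\veps_j-\veps_k-\veps_l$ with $i\in I_a$, $j\in I_b$, $k\in I_{a+b}$
and $l\in I_0$;
\item in type $B_n$, a vector $\veps_i+\veps_j-\veps_k$ with indices in $I_0$;
\item in types $C_n$ and $D_n$, a vector $\veps_i+\veps_j+\veps_k-\veps_l$ with
indices in $I_0$.
\end{itemize}
The resulting set $R$ lies in $\Sigma\setminus\Phi_0$. For distinct $u,v\in R$
we have $\lvert2u\rvert_1\geq6$ and $\lvert u\pm v\rvert_1\geq5$, so $R$ is
sparse.

Map $\ZZ^d$ onto the free abelian group on symbols $[a]$, $a\in Y$, by
$\veps_i\mapsto[a]$ for $i\in I_a$. By Lemma \ref{le:trivial}, the kernel is
generated by the copies of the sets $R_{M_a}$. The image of $Q$ has a basis
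formed by the elements $x_a=[a]-[0]$, $a\neq0$, together with $[0]$ in type
$B_n$, or $2[0]$ in types $C_n$ and $D_n$. The second and third kinds of added
vectors map to this extra basis element. The first kind gives the relations
$x_a+x_b=x_{a+b}$ for $a,b\in T$, where $x_0=0$. Hence $Q/\ZZ R\simeq G$. Since
$\ZZ R$ contains roots, $\Gamma(R)$ is a non-group grading of the required kind,
by Lemma \ref{le:sparse}.

\smallskip

For large $n$ we can fix $m=\lfloor n/4\rfloor$ unused spare indices in $I_0$.
Put $h=\lfloor m^2/200\rfloor$, and choose $h$ four-element sets of these
indices, any two with at most one common element. For each chosen set
$\{i<j<k<l\}$, add $\veps_i+\veps_j-\veps_k-\veps_l$ to $R$. The set $R$ remains
sparse and $\ZZ R$ does not change. Different families give different
coarsenings, by Proposition \ref{pr:closed}.

If the sets are chosen one at a time, each choice excludes at most
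$6\binom m2\leq3m^2$ sets. For large $m$ there are thus at least
$\binom m4-3m^2h\geq m^4/50$ options at every stage, and the number of families
is at least
\[
\frac{(m^4/50)^h}{h!}\geq m^{2h}=n^{(1-o(1))n^2/1600}.
\]
An equivalence between two of these gradings preserves $\cH$, the only component
of dimension greater than two. In characteristic $0$ it then permutes the root
spaces according to an automorphism of $\Phi$. So an equivalence class contains
at most $2^n(n+1)!$ of our gradings, and (1) follows.

\smallskip

By Proposition \ref{pr:universal}, a coarsening $\Gamma$ that is a group grading
is determined by the lattice $K=\ZZ D(\Gamma)\subseteq\ZZ^d$, which has covolume
at least $1$ in its real span. Take a maximal linearly independent subset of
$D(\Gamma)$. It has at most $n$ elements, each of length at most $4$, so by
Hadamard's inequality it generates a subgroup of index at most $4^n$ in $K$.
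Adjoining an element of $D(\Gamma)$ outside the current subgroup divides the
index by at least $2$. Hence $K$ is generated by at most $3n$ elements of
$\Sigma$. As $0\in\Sigma$ and $\lvert\Sigma\rvert\leq(2n^2+1)^2$, this proves
(2).
\end{proof}

\end{document}
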